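\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
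\newcommand{\cV}{\mathcal V}

\title[Persistent stochastic instability]{Persistent stochastic instability for non-uniformly expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that stochastic stability is not a prevalent property of smooth non-uniformly expanding maps. Given any compact set $K$ of $C^\infty$ diffeomorphisms near the identity of a torus of large dimension, we construct a $C^\infty$ local diffeomorphism $f_0$ such that all the maps $h\circ f_0\circ h'$, with $h,h'\in K$, are transitive and non-uniformly expanding, with uniform polynomial tails. Each of them has a unique SRB measure, whose density varies continuously with the map in the $L^1$-norm, and none of them is stochastically stable under uniform additive noise. Hence the hypothesis on random orbits in the theorems of Alves--Ara\'ujo and Alves--Vilarinho cannot be removed, not even for almost every map. The proof uses a renormalization scheme which cancels an unknown smooth perturbation, provided it does not change in time.
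\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A chaotic system is usually described by the statistics of its typical orbits, which are recorded in its \emph{Sinai-Ruelle-Bowen (SRB) measures}. Such a description should withstand two kinds of error. The evolution law may be replaced once and for all by a nearby one, and the system is \emph{statistically stable} if this has little effect on the statistics. A new random error may also be made at each step, and the corresponding property is \emph{stochastic stability}. Palis \cite{Pa00} conjectured that the attractors of most systems have the second property.

Stochastic stability is classical for uniformly hyperbolic systems \cite{Ki88}. It also holds for large classes of interval maps with critical points \cite{BV96,Sh13}, for circle maps with a neutral fixed point \cite{SS13} and for H\'enon-like attractors \cite{BeV06}. In the quadratic family it holds at almost every parameter \cite{AM05}. It may fail for piecewise expanding interval maps \cite{Ke82,BK97}, but the failure comes from a periodic turning point, which a small change of parameter removes.

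For the non-uniformly expanding maps of \cite{ABV00}, in any dimension, stochastic stability was obtained by Alves and Ara\'ujo \cite{AA03} in the weak$^*$ sense, and by Alves and Vilarinho \cite{AV13} in the $L^1$ sense. Both works assume that the \emph{random} orbits are non-uniformly expanding, with uniform tails. Ara\'ujo, Pacifico and Pinheiro \cite{APP} gave a criterion involving only the unperturbed map, at the price of adapting the noise to it. This raises a basic question: \emph{is almost every smooth non-uniformly expanding map stochastically stable under ordinary additive noise?}

We answer this question in the negative. The instability that we construct persists under all the perturbations in a prescribed compact set, for instance under composition with all small analytic diffeomorphisms of a given width. It is not caused by nearby bifurcations of the statistics. Every map in our families has a unique SRB measure and is statistically stable within the family, and the noise can be taken to choose only maps of the family. In this respect the phenomenon differs from the typical coexistence of infinitely many sinks \cite{Be16,BB26} and from the absence of SRB measures in \cite{CMZZ}.

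Several ideas come from elsewhere. Realizing prescribed dynamics as a return map, by composing shears along a periodic orbit, goes back to work on universal dynamics; see \cite{Tu15,BGH} and also \cite{AL92}. Composing imperfect operations so that an unknown static error cancels to first order, and iterating this procedure, is the principle of the dynamically corrected gates of quantum control \cite{KV09,KLV10}. Hierarchies in which each level simulates the next one more reliably appear in \cite{Ga86}. Our traps imitate the sensitivity of delayed bifurcations to exponentially small noise \cite{BG06}.

\subsubsection*{Overview}
The rest of this Introduction contains the definitions and the main results. In Sections~\ref{se.measures} and~\ref{se.instability} we deduce these results from Theorem~\ref{t.model}, which provides a deformation of the map $z\mapsto2z$ near its fixed point. The proof of that theorem occupies Sections~\ref{se.renorm} and~\ref{se.model}. In the first one we build a renormalization step which reduces static errors. In the second one we iterate it and place traps for the noise at deep levels, where the static errors have become negligible. Section~\ref{se.applications} gives the applications to prevalence and to parametrized families.

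\subsection{Non-uniformly expanding maps}
Let $m$ be the Lebesgue measure on $\TT^d=\RR^d/\ZZ^d$ or on $\RR^d$, and write $Jf=|\det Df|$. A $C^2$ local diffeomorphism $f$ of $\TT^d$ is \emph{non-uniformly expanding} if, for some $a_0>0$, the measure of the \emph{tail set}
\[
\Gamma_n=\Big\{x:\ \frac1k\sum_{j=0}^{k-1}\log\|Df(f^j(x))^{-1}\|>-a_0\ \text{ for some }k\ge n\Big\}
\]
tends to zero. We shall have $a_0=1/2$. The map is \emph{topologically exact} if every non-empty open set has an iterate equal to $\TT^d$.

We use two known results. A transitive non-uniformly expanding local diffeomorphism has a unique absolutely continuous invariant probability $\mu_f$, whose basin has full Lebesgue measure \cite{ABV00,A04}. Moreover, consider a family of such maps, with the $C^2$ topology, in which $m(\Gamma_n)\le Cn^{-p}$ with the same $a_0$, $C$ and $p>1$. Then $f\mapsto d\mu_f/dm\in L^1(m)$ is continuous on the family \cite[Theorem A]{A04}.

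\subsection{Random perturbations}
A \emph{random orbit} with noise level $\ep$ is a Markov chain $x_{n+1}=f(x_n)+t_{n+1}$, where the $t_n$ are independent and uniformly distributed in $[-\ep,\ep]^d$. Its invariant probabilities are the \emph{stationary measures}, and they are absolutely continuous. A map $f$ as above is \emph{stochastically stable} if the stationary measures converge to $\mu_f$ in the weak$^*$ topology as $\ep\to0$. It is \emph{non-uniformly expanding on random orbits} if there is $a>0$ such that, for all small $\ep$,
\[
\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\log\|Df(x_j)^{-1}\|\le-a
\]
almost surely, for Lebesgue almost every $x_0$.

\subsection{Persistent stochastic instability}

\begin{maintheorem}\label{thA}
Let $p>1$ and $d\ge120(p+2)$. There are $C>0$ and a neighborhood $\cV$ of the identity in $\Diff^\infty(\TT^d)$ with the following property. For every compact set $K\subset\cV$ there are a $C^\infty$ local diffeomorphism $f_0$ of $\TT^d$ and noise levels $\ep_j\to0$ such that, for every $f=h\circ f_0\circ h'$ with $h,h'\in K$:
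\begin{enumerate}
\item $f$ is topologically exact and non-uniformly expanding, with $m(\Gamma_n)\le Cn^{-p}$, and the density of its SRB measure $\mu_f$ depends continuously on $(h,h')$ in the $L^1$-norm;
\item any stationary measures $\mu_j$ of $f$ at the noise levels $\ep_j$ satisfy
\[
\liminf_{j\to\infty}\int\log\|Df^{-1}\|\,d\mu_j\ge0,
\qquad\text{whereas}\qquad
\int\log\|Df^{-1}\|\,d\mu_f\le-\frac12 .
\]
In particular, $f$ is neither stochastically stable nor non-uniformly expanding on random orbits.
\end{enumerate}
\end{maintheorem}

In finite smoothness, one map serves for all the perturbations which are smooth enough.

\begin{maintheorem}\label{thB}
Let $p$ and $d$ be as above, and let $r\ge2$ be an integer. There are an integer $\kappa$, a neighborhood $K$ of the identity in $\Diff^\kappa(\TT^d)$ and a $C^r$ local diffeomorphism $f_0$ for which the conclusions of Theorem~\ref{thA} hold.
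\end{maintheorem}

The maps $x\mapsto2\Phi(x)$, with $\Phi\in\Diff^\infty(\TT^d)$, form an open set of local diffeomorphisms, parametrized by a Polish group. A subset of a Polish group is \emph{Haar null}, or \emph{shy}, if it lies in a Borel set all of whose two-sided translates have measure zero for some Borel probability. The complement of such a set is \emph{prevalent} \cite{Ch72,HSY92,My92}.

\begin{maincorollary}\label{coC}
For large $d$, the set of $\Phi\in\Diff^\infty(\TT^d)$ such that $2\Phi$ is transitive, non-uniformly expanding and not stochastically stable is not Haar null.
\end{maincorollary}

\begin{Remark}
We do not obtain an open set of unstable maps, so these results do not decide whether stochastic stability is dense. Our perturbations act by composition. Every map near $f_0$ has the form $f_0\circ h'$, but we make no claim on prevalence with respect to the additive structure of $C^\infty(\TT^d,\TT^d)$. We have not tried to reduce the dimension.
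\end{Remark}

\section{Measures for the perturbed maps}\label{se.measures}

In this section we prove the first item of Theorems~\ref{thA} and~\ref{thB}. We write $Q(s)=[-s,s]^d$ and $\alpha=d/40$, so that $\alpha>9$ and $\alpha/3-2\ge p$.

\subsection{A local model}

\begin{Theorem}\label{t.model}
There are constants $C_0,\kappa_0,\eta_0>0$ with the following property. Let $K$ be a compact set of $C^\infty$ vector fields on $Q(10)$, with $C^{\kappa_0}$ norms at most $\eta_0$. Then there are noise levels $\ep_j\to0$ and a $C^\infty$ diffeomorphism $F$ of $\RR^d$, with $F(z)=2z$ outside $Q(1/4)$, such that every $f=(\id+\xi)\circ F\circ(\id+\xi')$ with $\xi,\xi'\in K$ satisfies:
\begin{enumerate}
\item[(a)] $Df$, $Df^{-1}$ and $D^2f$ are bounded by $C_0$ on $Q(4)$.
\item[(b)] Almost every point of $Q(1)$ leaves $Q(1)$. Every $z\in Q(1)$ which first leaves it at time $\tau$ has $Jf^\tau(z)\ge\tau^\alpha/C_0$.
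\item[(c)] There are compact sets $Z_j\subset Q(1)$ of positive measure, integers $\tau_j\ge1$ and numbers $\pi_j=o(m(Z_j))$ such that a random orbit with noise level $\ep_j$, starting at any point of $Z_j$, stays in $Q(1)$ up to time $\tau_j$ and is then in $Z_j$, with probability at least $1-\pi_j$.
\end{enumerate}
If $F$ is only required to be $C^r$, then $K$ can be taken as the whole $\eta_0$-ball of $C^{\kappa_0}$, with constants depending on $r$.
\end{Theorem}

Take a small $\lambda>0$ and define $f_0(x)=\lambda F(x/\lambda)$ on $V=Q(\lambda)\subset\TT^d$, and $f_0(x)=2x$ elsewhere. Let $\cV$ be the set of $h$ with $\|h-\id\|_{C^{\kappa_0}}<\lambda^2\eta_0$. We apply Theorem~\ref{t.model} to the rescaled fields $\xi(z)=\lambda^{-1}(h-\id)(\lambda z)$, and we rescale $\ep_j$ and $Z_j$ by $\lambda$. Fix $f=h\circ f_0\circ h'$. Until the end of Section~\ref{ss.density}, constants do not depend on $\lambda$ unless indicated.

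Let $U=Q(1/8)$, $Y=\TT^d\setminus U$ and $n_0=\lceil\log_2(1/\lambda)\rceil$. The map $f$ is a covering of degree $2^d$, it is injective on $U$, and it is $O(\lambda^2)$-close to the doubling map in the $C^2$ sense outside $Q(\lambda/2)$. Thus a \emph{sojourn} of an orbit in $U$ consists of $\tau\ge0$ steps in $V$, followed by fewer than $n_0$ outward steps in $U\setminus V$. If $\tau\ge1$, the outward steps expand by a factor comparable to $1/\lambda$. By (b), the Jacobian along the sojourn is then at least
\begin{equation}\label{e.sojourn}
C^{-1}\lambda^{-d}\tau^\alpha .
\end{equation}

\subsection{Bounded densities}\label{ss.density}
There is no distortion control along a long sojourn, and \eqref{e.sojourn} will be used instead. A \emph{segment} is a piece of orbit $x_0,\dots,x_n$ with $x_0,x_n\in Y$. Let $v$ and $y$ be the numbers of indices $0\le j<n$ with $x_j\in V$ and $x_j\in Y$, respectively. Then $n\le v+n_0y$. Fix $0<\theta<1$ with $0.51\,C_0^\theta\le0.7$. A segment is \emph{good} if $v\le\theta y$ for each of its terminal subsegments. This is a variant of the hyperbolic times of \cite{ABV00}.

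\begin{Lemma}\label{l.good}
There are $\delta,C>0$ such that the inverse branch of $f^n$ along a good segment has distortion at most $C$ on the ball $B(x_n,\delta)$, and sends it to a set of diameter at most $C(0.7)^y$.
\end{Lemma}

\begin{proof}
We pull the ball back step by step. A step outside $Q(\lambda/2)$ multiplies the diameter by at most $0.51$, and any step by at most $C_0$. Consider a time in $Y$, with $v$ and $y$ counted from that time on. Inductively, the diameter is at most $2\delta(0.51)^yC_0^v\le2\delta(0.7)^y$. At the outward points $x_j$ of the preceding sojourn it is at most $C\delta(0.7)^y|x_j|$, so the set avoids $Q(\lambda/2)$ if $\delta$ is small. At the points of that sojourn which lie in $V$ it is at most
\[
C\delta\lambda(0.51)^yC_0^{\theta(y+1)}\le C\delta\lambda(0.7)^y,
\]
and there are at most $\theta(y+1)$ such points. This continues the induction. Now $\log Jf$ is $C/\lambda$-Lipschitz everywhere and $C$-Lipschitz outside $Q(\lambda/2)$. So the logarithm of the distortion is at most $C\sum_y(y+1)(0.7)^y$.
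\end{proof}

Distinct inverse branches of $f^n$ on a ball have disjoint images. Hence the sum of $1/Jf^n(x_0)$ over the good segments of length $n$ with a given endpoint is bounded by a constant $C_1\ge1$. Put $\theta'=\theta/(10n_0)$, and let $B_k$ be the set of initial points of segments of length $k$ with $v\ge\theta'k$.

\begin{Proposition}\label{p.tail}
If $\lambda$ is small enough, then $m(B_k)\le C(\lambda)\,k^{1-\alpha/3}$.
\end{Proposition}

\begin{proof}
Let $\cL$ be the transfer operator of $f$, and set
\[
b_k=\sup\cL^k1_{B_k}\ge m(B_k),\qquad M_n=\max_{0\le t\le n}\,\sup_Y\cL^t1_Y .
\]
Cut a segment at the beginning of its longest terminal subsegment with $v>\theta y$, if there is one. The first part is good. The second part, of length $k$ say, starts in $B_k$. Therefore
\begin{equation}\label{e.renewal}
M_n\le C_1\Big(1+\sum_{k=1}^nb_k\Big).
\end{equation}

Take a segment of length $k$ with $v\ge\theta'k$. For some $s\in\{1,2,4,\dots\}$, the sojourns with $s\le\tau<2s$ contribute at least $\theta'k/(2s)$ to $v$. So there are at least $q=\lceil\theta'k/(4s^2)\rceil$ of them, and we mark $q$ of them. Their initial times and the lengths of their two parts can be chosen in at most $\binom kq(sn_0)^q\le(Cn_0^2s^3)^q$ ways.

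Fix these data. By \eqref{e.sojourn} and the injectivity of $f$ on $U$, the transfer operator from $Y$ to $Y$ across a marked sojourn has norm at most $C\lambda^ds^{-\alpha}$ on bounded functions. Each of the $q+1$ remaining stretches contributes at most $M_{k-1}$. If $M_{k-1}\le2C_1$, we get
\begin{equation}\label{e.bk}
b_k\le2C_1\sum_s\big(C\lambda^dn_0^2\,s^{3-\alpha}\big)^{\lceil\theta'k/(4s^2)\rceil}.
\end{equation}
The sum of the right hand side over all $k\ge1$ is at most $C\lambda^dn_0^3\sum_ss^{5-\alpha}$, which is less than $1$ for small $\lambda$. By \eqref{e.renewal} and induction, $M_n\le2C_1$ for all $n$. So \eqref{e.bk} holds for all $k$. Its terms with $s\ge k^{1/3}$ add up to $O(k^{1-\alpha/3})$, and the other ones decay faster than any power of $k$.
\end{proof}

\subsection{Expansion and uniqueness}
Fix $\lambda$ as above, and much smaller than $\delta$. By (b), all the sojourns of almost every orbit are finite. Suppose that $x\in Y$ spends at least $2\theta'k$ of its first $k\ge n_0$ steps in $V$. Extending the orbit up to its next visit to $Y$, we see that $x\in B_{k'}$ for some $k'\ge k$. By Proposition~\ref{p.tail}, the points for which this happens with some $k\ge n$ have measure $O(n^{2-\alpha/3})$. For the other points of $Y$, the averages of $\log\|Df^{-1}\|$ are at most $-0.6$ from time $n$ on. Every point of $U$ has a preimage in $Y$, and so $m(\Gamma_n)\le Cn^{-p}$.

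Along almost every orbit starting in $Y$ we have $\theta y-v\to\infty$. Each visit to $Y$ at which this quantity exceeds its values at all earlier visits ends a good segment. By Lemma~\ref{l.good}, every non-empty open set has an iterate containing a ball of radius $\delta$. A lift of $f$ is uniformly $C\lambda$-close to $x\mapsto2x$, so it sends a ball of radius $\rho$ over a ball of radius $2\rho-C\lambda$. Hence $f$ is topologically exact. The results quoted in the Introduction now give the first item of Theorems~\ref{thA} and~\ref{thB}, and also $\int\log\|Df^{-1}\|\,d\mu_f\le-1/2$.

\section{Stochastic instability}\label{se.instability}

In this section we prove the second item. An expanding stationary measure has to feed the sets $Z_j$ at a definite rate, and this rate is larger than the one at which they leak.

\begin{Lemma}\label{l.lower}
Given $a>0$ there is $c>0$ such that, for small $\ep$, every stationary measure $\mu$ with $\int\log\|Df^{-1}\|\,d\mu\le-a$ satisfies $\mu\ge c\,m$.
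\end{Lemma}

\begin{proof}
Constants in this proof depend only on $f$ and $a$. Let $(x_n)_{n\in\ZZ}$ be the stationary chain. By the maximal ergodic theorem, the event
\[
\sum_{j=1}^k\log\|Df(x_{-j})^{-1}\|\le-\frac{ak}2\qquad\text{for all }k\ge1
\]
has probability bounded away from zero. All the maps $f+t$ have the same derivative. So, on this event, the inverse branches from $x_0$ to $x_{-n}$ contract a ball $B(x_0,\delta')$ of fixed radius by $e^{-an/4}$, with bounded distortion. Cover $\TT^d$ by finitely many balls of diameter $\delta'$. For one of them, say $B$, the event occurs together with $x_0\in B$ with probability at least some $c_1>0$.

Condition on $x_{-n-1}$ and on $t_{-n+1},\dots,t_0$. Then $x_{-n}$ is uniformly distributed in a cube of side $2\ep$. On our event it lies in one of a family of disjoint preimages of $B$, which have diameter at most $e^{-an/4}$ and are mapped onto $B$ with bounded distortion. Those which meet the boundary of the cube have negligible probability as $n\to\infty$. Pushing the other ones forward and averaging, we get $\mu\ge c_2\,m|_B$.

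By topological exactness there is $n_1$ such that, for small $\ep$, every composition of $n_1$ maps $f+t$ sends $B$ onto $\TT^d$. These compositions have bounded Jacobian, and stationarity gives $\mu\ge c\,m$.
\end{proof}

Suppose that $\int\log\|Df^{-1}\|\,d\mu_j\le-a<0$ for infinitely many $j$, and consider the stationary chain for such a $j$. The event $x_{\tau_j}\in Z_j$ contains two disjoint events. In the first one $x_0\in Z_j$ and the orbit stays in $V$, and by (c) its probability is at least $(1-\pi_j)\mu_j(Z_j)$. In the second one $x_{\tau_j-1}\in Y$. Each point of $V$ has a preimage in $Y$ under $f+t$, with Jacobian at most $2^{d+1}$. So, by Lemma~\ref{l.lower},
\[
\mu_j(Z_j)\ge(1-\pi_j)\mu_j(Z_j)+2^{-d-1}c\,m(Z_j).
\]
This contradicts $\pi_j=o(m(Z_j))$, and proves the inequality in the second item. As $\log\|Df^{-1}\|$ is continuous, $\mu_j$ does not converge to $\mu_f$. As $\mu_j$ is absolutely continuous, Birkhoff's theorem also excludes non-uniform expansion on random orbits. Theorems~\ref{thA} and~\ref{thB} are thus reduced to Theorem~\ref{t.model}.

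\section{Self-correcting renormalization}\label{se.renorm}

We define a class of diffeomorphisms, called machines, which are words of a fixed form in elementary maps. Given a machine $\hat F$, we build a machine $F$ having $\hat F$ as a rescaled return map. If small static errors are inserted in the word of $F$, then the return map is the word of $\hat F$ with much smaller errors. From now on distances are measured in the maximum norm, and $\|\cdot\|_j$ is the $C^j$ norm.

\subsection{Shears and machines}
The \emph{shear} $S_{i,g}$ adds to the coordinate $z_i$ a function $g$ of the other coordinates. Given $w\ne i$, an \emph{overshear} $X$ replaces $z_i$ by $e^az_i+g$, where $g$ does not depend on $z_i$ and $a$ depends neither on $z_i$ nor on $z_w$. We call $a$ and $g$ the \emph{tables}, and their supports are understood in the variables on which they depend. Let $E_{iw}^s$ be the flow which replaces $z_i$ by $e^{sz_w}z_i$, and $E_{iw}=E_{iw}^1$. Then
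\begin{equation}\label{e.over}
X=S_{i,g}\circ E_{iw}^{-1}\circ S_{w,-a}\circ E_{iw}\circ S_{w,a}.
\end{equation}

\begin{Lemma}\label{l.AL}
For $j\ge1$, the homogeneous polynomial vector fields of degree $j$ are spanned by the $SL_d(\RR)$-conjugates of $y_2^j\partial_1$ and $y_2^{j-1}y_1\partial_1$.
\end{Lemma}

\begin{proof}
This is the real form of a lemma of \cite{AL92}. The space is the sum of two irreducible representations, the fields with zero divergence and the polynomial multiples of the radial field. The first generator has zero divergence, and the second one does not.
\end{proof}

Overshears can be given compact support by means of commutators. Take $\sigma>0$ and a third index $l\notin\{i,w\}$. Let
\[
H=S_{l,h}\circ S_{w,-h'}\circ S_{l,-h}\circ S_{w,h'},
\]
where the tables $h,h'$ take values in $[0,8\sigma]$, are equal to $8\sigma$ on $Q(2\sigma)$ and vanish outside $Q(3\sigma)$. The supports of these two shears have compact intersection, so $H$ has compact support. On $Q(2\sigma)$ it adds $8\sigma$ to $z_l$. If the tables of $X$ vanish for $|z_l|\ge4\sigma$, we define the \emph{truncation}
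\[
X^\flat=X\circ H^{-1}\circ X^{-1}\circ H .
\]
It is a product of ten overshears, it has compact support, and it changes only the coordinates $i,w,l$. It coincides with $X$ on $Q(\sigma)$, where its first nine factors act as translations. Moreover,
\begin{equation}\label{e.jac}
\log JX^\flat(z)=a(X^\flat(z))-a(H(z)).
\end{equation}

We fix a list of $L_0$ triples $(i,w,l)$, called \emph{slots}. It begins with the \emph{working slots}, which contain every list of ten triples as a subsequence. It ends with $d$ \emph{brakes}, having $i=1,\dots,d$ in this order. The first two brakes have disjoint triples. Put $\beta=1/(200L_0)$, and fix $0<\beta_0<\beta$ such that $\log2$ is an integer multiple of $\beta_0$.

\begin{Definition}
A \emph{machine} is a word $F=2\,X^\flat_{L_0}\circ\dots\circ X_1^\flat$, with one overshear in each slot, truncated with $\sigma=2$. The tables are supported in $Q(1)$ and bounded by $2$.
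\end{Definition}

Using \eqref{e.over}, we expand a machine as $F=G_L\circ\dots\circ G_1$. Each \emph{gate} $G_j$ is a shear, a map $E_{iw}^{\pm1}$ or the final doubling. Only the tables of the shears depend on the machine.

Fix $b=b(d)$ so large that $F(z)=2z$ outside $Q(b)$, and that the points of $Q(2)\cup\operatorname{supp}H$ remain in $Q(b-1)$ while they pass through the gates of $X$ or of $X^\flat$, in any slot. Since $X\circ H^{-1}\circ X^{-1}$ depends only on the restriction of $X$ to $\operatorname{supp}H$, we have:
\begin{itemize}
\item[(M)] The map $F$ does not change if the gates in \eqref{e.over} are modified outside $Q(b)$, as long as mutually inverse gates remain mutually inverse.
\end{itemize}
We use this to cut off the tables of the gates $S_{w,\pm a}$ in the variable $z_i$. Then all the shear gates have tables supported in $Q(b+1)$ and bounded by $16$. Let $|F|_j$ be the largest $C^j$ norm of these tables.

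An \emph{error} is a list $e=(e_0,\dots,e_L)$ of vector fields on $Q(b)$. We put
\[
F[e]=(\id+e_L)\circ G_L\circ\dots\circ(\id+e_1)\circ G_1\circ(\id+e_0).
\]
We say that a map \emph{is $F$ with error $e$} if it coincides with $F[e]$ at every point which stays in $Q(b)$ throughout this composition.

\subsection{Cancellation of errors}
A \emph{move} describes one iterate of a machine near one point. It consists of \emph{base points} $z^0,\dots,z^{L_0},2z^{L_0}$ in the interior of $Q(1/8)$ and, for each slot, of a germ of overshear taking a base point to the next one. In a working slot we require $|a|<\beta$ at the base point. In a brake we require that $a\equiv-\log2$ and that $g$ be constant. A move determines the germs of all the gates along the orbit of $z^0$.

We write germs in coordinates $y$ centered at the base points. Then the brakes cancel the doubling, and the germ of a move is the product of its working germs. The move is \emph{idle} if its working slots are trivial. There is an idle move between any two interior points of $Q(1/8)$.

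A \emph{path} is a concatenation of moves, and we denote its germ by the same letter. A path started at a nearby point, with the same tables, is again a path. A \emph{loop} is a path from $0$ to $0$ whose germ is the identity, and whose initial subpaths have $|\log J|<1/20$ at $0$.

Fix an integer $R\ge2$ and a finite-dimensional space $\cE$ of smooth errors. For a path $\pi$ from $z$ to $z'$, let $\pi[e]$ be obtained by inserting the error $e$ in each move, and let $\delta_\pi(e)$ be the derivative of $s\mapsto\pi[se](z)$ at $0$. It depends only on the base points and on the $1$-jets of the tables. If $\pi'$ follows $\pi$, then
\begin{equation}\label{e.cocycle}
\delta_{\pi'\pi}=\delta_{\pi'}+D\pi'\,\delta_\pi .
\end{equation}
We call $e\in\cE$ \emph{invisible} if $\delta_\pi(e)=0$ for every loop $\pi$. To first order, such an error is only a change of coordinates.

\begin{Lemma}\label{l.invisible}
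There is a linear map $e\mapsto t_e$, from $\cE$ to the smooth vector fields on the interior of $Q(1/8)$, such that
\[
\delta'_\pi(e):=\delta_\pi(e)+D\pi\,t_e(z)-t_e(z')
\]
vanishes for every invisible $e$ and every path $\pi$ from $z$ to $z'$.
\end{Lemma}

\begin{proof}
Let $Z$ be a path from $0$ to $0$ with germ $y\mapsto e^{\beta_0}y$, dilating one coordinate at a time. Let $\iota_z$ be the idle move from $0$ to $z$, and set
\[
t_e(z)=(1-e^{\beta_0})^{-1}\delta_Z(e)+\delta_{\iota_z}(e).
\]
Fix an invisible $e$. Then $\delta'$ satisfies \eqref{e.cocycle}, and it vanishes on $Z$, on every $\iota_z$ and on loops. Two paths with the same endpoints and the same germ have the same $\delta'$, provided one path closes both of them into loops. The choice of $\beta$ ensures this for all the paths compared below.

Factoring the germ of a move, we are left with moves from $0$ to $0$ having a single non-trivial slot. This slot carries a shear, a dilation of one coordinate, or a map $X_a\colon y_i\mapsto e^{a(y)}y_i$ with $a(0)=0$. Since only $1$-jets of tables matter, we may assume that the shear and $a$ are linear. A linear germ $A$ commutes with $Z$, so \eqref{e.cocycle} gives $e^{\beta_0}\delta'_A=\delta'_A$, and $\delta'_A=0$. The map $a\mapsto\delta'_{X_a}$ is additive and continuous, hence linear. Finally, the relation $Z^{-1}X_aZ=X_{e^{\beta_0}a}$ gives $e^{-\beta_0}\delta'_{X_a}=e^{\beta_0}\delta'_{X_a}$, and $\delta'_{X_a}=0$.
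\end{proof}

The \emph{response} of a path $\pi$ is the germ of vector field $\cR_\pi(e)$, linear in $e\in\cE$, defined by
\[
(\id+t_e)^{-1}\circ\pi[e]\circ(\id+t_e)=\pi\circ\big(\id+\cR_\pi(e)+O(\|e\|^2)\big).
\]
It vanishes identically when $e$ is invisible, by Lemma~\ref{l.invisible} applied at nearby starting points. Let $\cU$ be the space of linear maps from $\cE$ to the polynomial vector fields of degree less than $R$ which vanish on invisible errors. The Taylor polynomial of $\cR_\pi$ of degree less than $R$ is an element $v_\pi$ of $\cU$.

\begin{Proposition}\label{p.loops}
For every $v\in\cU$ there is a smooth finite-dimensional family of loops $\pi_u$, with base points independent of $u$, such that $u\mapsto v_{\pi_u}\in\cU$ is a submersion at $u=0$ and takes the value $v$ there.
\end{Proposition}

\begin{proof}
The elements $v_\pi$ given by loops form an additive semigroup $\cS\subset\cU$. Let $h$ be a product of elements of $SL_d(\RR)$ and of flows of the fields in Lemma~\ref{l.AL} with $j\ge2$. Both $h$ and $h^{-1}$ are germs of paths which have all base points at $0$, with Jacobian $1$ there. For every loop $\pi$ and $n\ge0$, the path $h^{-1}\pi^nh$ is a loop, and
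\begin{equation}\label{e.conj}
v_{h^{-1}\pi^nh}=n\,h^*v_\pi+v_{h^{-1}h},
\end{equation}
where the pull-back is truncated to degree less than $R$. Write $v_\pi^0=\delta_\pi$ for the constant term of $v_\pi$. By the definition of invisible errors, the elements $Av_\pi^0$, with $A\in SO(d)$ and $\pi$ a loop, span the part of $\cU$ of degree zero.

We claim that a linear functional $\phi$ on $\cU$ which is non-negative on $\cS$ vanishes. Letting $n\to\infty$ in \eqref{e.conj}, we get $\phi(h^*v_\pi)\ge0$. Suppose $\phi\ne0$, and let $j$ be the largest degree on which it is non-zero. If $j=0$, the non-negative function $A\mapsto\phi(Av_\pi^0)$ has zero mean on $SO(d)$, so it vanishes, a contradiction. If $j\ge1$, let $h_u$ be the flow of one of the fields $W$ of degree $j+1$ in Lemma~\ref{l.AL}. Then
\[
0\le\phi(h_u^*A^*v_\pi)=\phi(A^*v_\pi)-u\,\phi(DW\cdot A^{-1}v_\pi^0)\qquad\text{for all }u\in\RR .
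\]
So $\phi$ vanishes on the elements $DW\cdot A^{-1}v_\pi^0$. These span the part of $\cU$ of degree $j$, again a contradiction. The claim shows that the convex cone generated by $\cS$ is $\cU$.

In particular $\cS$ spans $\cU$. Hence so do the truncated brackets $[W,v_\pi]$, where $W$ ranges over the above fields and the conjugates of $y_2\partial_1$. Indeed, the brackets of these fields with constant fields already span all polynomial fields. Choose a basis of $\cU$ made of such brackets. For each of them take the family of loops $h_u^{-1}\pi^nh_u$, with $h_u$ the flow of $W$, and concatenate these families with independent parameters. By \eqref{e.conj}, we get a submersion at $u=0$ if $n$ is large.

Thus $\cS$ has non-empty interior. The positive rational combinations of elements of $\cS$ are dense in $\cU$, so one of them is the opposite of an interior point of $\cS$. Clearing denominators, $0$ is an interior point of $\cS$, and so $\cS=\cU$. It remains to append a suitable loop to the family above.
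\end{proof}

We shall also place in a slot a shear about which nothing is known. The errors made before and after it have to be cancelled separately. Take an idle move, mark a working slot $(i,w,l)$, and cut the move in two halves at the last gate $S_{i,g}$ of that slot. Let $u_0$ and $u_1$ be the responses of the two halves, with the conjugation by $\id+t_e$ included at the outer ends only. Let $s_e$ be the $i$th component of $u_1(e)$ on the hyperplane $y_i=0$, regarded as a field in the direction $\partial_i$ which does not depend on $y_i$.

If $e$ is invisible, then $u_0(e)+S^*u_1(e)=0$ for every small shear $S$ in the direction $\partial_i$, because inserting $S$ gives a move. Taking $S$ with zero, constant and linear tables, we find $u_1(e)=-u_0(e)=s_e$. Now shears in the same direction commute, so for every $e$ and every such $S$
\begin{equation}\label{e.commute}
S=(\id-s_e)\circ S\circ(\id+s_e).
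\end{equation}
We attach these two factors to the two halves. Their responses become $u_0+s_e$ and $u_1-s_e$, and their Taylor polynomials belong to $\cU$.

A \emph{displacement} of a path is a small shift of its base points, compatible with the slots, which keeps the germs in centered coordinates. The preceding discussion applies to displaced idle moves, and $s_e$ depends smoothly on the displacement. We use finitely many \emph{basic moves} from $0$ to $0$:
\begin{enumerate}
\item[(i)] moves with a diagonal germ, having one entry $2$, one entry $1/2$ and the others $1$;
\item[(ii)] moves with germ $y_i\mapsto e^{\beta_0}y_i$;
\item[(iii)] moves with a single non-trivial working slot, carrying $E_{iw}^{\pm1}$ (the second index of that slot being different from $w$);
\item[(iv)] idle moves with a marked slot.
\end{enumerate}
A \emph{block} consists of an idle move, a loop, a basic move and, in case (iv), a second loop. Blocks of type (iv) are cut in two halves as above.

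\begin{Corollary}\label{c.blocks}
Each basic move is contained in a block with the following property. For every small displacement, the tables of the loops can be adjusted so that the response of the block, or of each half in case (iv), has zero Taylor polynomial of degree less than $R$ for all $e\in\cE$. The adjustment depends smoothly on the displacement, and it changes neither the base points nor the germs of the loops.
\end{Corollary}

\begin{proof}
Choose the loops by Proposition~\ref{p.loops} so as to cancel the rest of the response. The Taylor polynomials stay in $\cU$ under displacements, and the implicit function theorem applies.
\end{proof}

\subsection{Programs}\label{ss.programs}
Fix $r\ge2$ and $R\ge6(r+4)$, and put $\kappa=6R$. Let $\cE$ consist of the errors whose components lie in the span of the polynomial fields of degree less than $R$ and of the fields
\begin{equation}\label{e.E}
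\int_0^1(E_{iw}^{\pm s})_*\,q(s,\cdot)\,ds,\qquad q\text{ polynomial in }(s,z)\text{ of degree at most }7R .
\end{equation}
Fix the blocks of Corollary~\ref{c.blocks}. Only now do we choose a large integer $N$, such that $\sqrt N$ is a multiple of the lengths of all the blocks. Unless indicated, constants in the rest of this section depend on $d,r,R$ but not on $N$. Put
\[
\ell=1/N,\qquad\nu=2^{-\lceil r\log_2N\rceil}\ell,\qquad\Lambda=N^{1/5},\qquad M=N^{r+3}.
\]
Let $D_i$ be the diagonal matrix with $i$th entry $\nu$ and other entries $\ell$.

We list a cycle of blocks which imitates the gates of a machine, in their order. A point $z$ of the imitated machine is represented by $y=Dz$ for a diagonal matrix $D$, the \emph{frame}, initially equal to $D_1$. For a gate which changes the coordinate $i$, we first pass to the frame $D_i$ by $O(\log N)$ blocks of type (i). We then use one block of type (iv) in the direction $\partial_i$ if the gate is a shear, and $N$ blocks of type (iii) if it is $E_{iw}^{\pm1}$. Note that $D_i^{-1}E_{iw}D_i=E_{iw}^{1/N}$. After that we return to the frame $D_1$. The doubling is imitated by blocks of type (ii). This gives a cycle of $P\le CN$ moves, numbered from $0$ to $P-1$, and all the frames have entries in $[\nu,\ell]$.

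\subsubsection*{Separation}
For $0\le j<P$ let $\zeta_j$ have its odd coordinates equal to $jN^{-5/4}$ and its even coordinates equal to $(j\bmod\sqrt N)N^{-3/4}$. Let $\zeta_P=\zeta_0=0$. We displace the $j$th move by $\zeta_j$ in its working slots, and let its $i$th brake replace the $i$th coordinate of the displacement by that of $\zeta_{j+1}/2$. The basic moves of type (iii) receive a further displacement of size $O(\ell)$, described below. All the displacements are $O(N^{-1/4})$, and we adjust the loops by Corollary~\ref{c.blocks}. The starting points of the moves are the \emph{sites}.

The undisplaced base points belong to a finite set independent of $N$. At any slot, at least twelve consecutive coordinates of the displacement come from $\zeta_j$, or at least twelve come from $\zeta_{j+1}/2$. Hence:
\begin{itemize}
\item[(S)] Before and after each slot, the base points of two different moves differ by at least $N^{-3/4}/3$ in at least six coordinates.
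\end{itemize}

\subsubsection*{Tables}
Let $\rho=N^{-3/4}/20$. In each slot we take tables equal to the prescribed germs within distance $\rho$ of the base points, and cut them off at distance $2\rho$. By (S), the pieces have disjoint supports. We make two modifications.

First, in the brakes of the $j$th move we let $a\in[-\log2,0]$ be equal to $-\log2$ only within a distance $\rho_j$, and vanish beyond $2\rho_j$. We change $g$ accordingly, so that the brake is $y_i\mapsto e^ay_i$ within distance $\rho$. Here $\rho_j=\rho/C_2^2$ for the first move of a block and $\rho_j=\rho/C_2$ for the others. The large constant $C_2$ is independent of $N$, and is chosen in Lemma~\ref{l.outside}.

Second, fix $b'=b'(d)$ with $E_{iw}^s(Q(b+1))\subset Q(b'-1)$ for $|s|\le1$. Cut off the table of the overshear $E_{iw}^{1/N}$ outside $Q(2b')$, and let $B$ be its truncation with $\sigma=b'$. It is supported in a fixed cube and is $O(1/N)$-close to the identity in every $C^j$ norm. Also $B^{\pm N}=E_{iw}^{\pm1}$ on $Q(b)$. In the basic moves of type (iii) we let ten working slots carry the ten factors of $D_iB^{\pm1}D_i^{-1}$. On $D_iQ(b'-1)$ this is the original move, with a displacement of size $O(\ell)$.

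The resulting tables form the \emph{program}.

\subsubsection*{Loading a machine}
Let $\hat F$ be any machine. For each of its shear gates, with table $\hat g$, we add $\nu\hat g(y/\ell)$ to the table $g$ in the marked slot of the corresponding block. The added terms have $C^j$ norm at most
\begin{equation}\label{e.load}
\nu\ell^{-j}|\hat F|_j,\qquad\text{and}\qquad\nu\ell^{-j}\le1/N\quad\text{for }j\le r .
\end{equation}
Let $F$ be the machine so obtained. We allow it to have further tables, whose supports are disjoint from those of the program. Since $\Lambda\ell\ll\rho_j$, the orbits starting in $D_1Q(4\Lambda)$ follow the cycle. They undergo the gates of $\hat F$, with $E_{iw}$ replaced by $B^N$. By (M),
\begin{equation}\label{e.return}
D_1^{-1}\circ F^P\circ D_1=\hat F\qquad\text{on }Q(4\Lambda).
\end{equation}

\subsection{Contraction of errors}
We consider errors together with a decomposition $e=e'+e''$, where $e'\in\cE$, and we put
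\[
\|e\|_*=\|e'\|_\kappa+N^{R/2}\|e''\|_\kappa .
\]

\begin{Proposition}\label{p.contraction}
For large $N$ there is $\eta>0$, independent of $\hat F$, with the following property. Let $f$ be $F$ with an error $e$ such that $\|e\|_*<\eta$, and let $\chi=(\id+t_{e'})\circ D_1$. Then $\hat f=\chi^{-1}\circ f^P\circ\chi$ is $\hat F$ with an error $\hat e$ which does not depend on $\hat F$, and:
\begin{enumerate}
\item $\|\hat e\|_*\le N^{-R/3}\|e\|_*$.
\item For $j>\kappa$ we have $\|\hat e\|_j\le\frac12\|e\|_j+\omega_j(\|e\|_{j-1}+\|e\|_*)$, where $\omega_j$ is continuous and $\omega_j(0)=0$.
\item Suppose that the $P$ iterates have possibly different errors, within $\eta'<\eta$ of $e$ in the $C^1$ norm. Then their composition, conjugated by $\chi$, is $\hat F$ with an error within $M\eta'$ of $\hat e$ in the $C^1$ norm.
\item For some $C'$ depending on $N$, the $C^1$ distance between $\hat f$ and $\hat F$ on $Q(4\Lambda)$ is at most $C'(1+|\hat F|_2)^{C'}\|e\|_*$, whenever this number is less than $1$.
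\end{enumerate}
\end{Proposition}

\begin{proof}
Insert $\id+t_{e'}$ and its inverse between consecutive blocks, and use \eqref{e.commute} with $s_{e'}$ at the marked slots. Each perturbed block, or half block, becomes its unperturbed germ composed with a map $\id+u$. Computed from the germs of the moves, $u$ is defined on a fixed neighborhood of $0$, and $\|u\|_\kappa\le C\|e\|_*$. By Corollary~\ref{c.blocks}, its Taylor polynomial of degree less than $R$ is a linear function of $e''$, up to $O(\|e\|_*^2)$. In the current frame $D$ we therefore have, on $Q(b')$,
\[
D^{-1}u\circ D=q+u',\qquad\|q\|_\kappa\le C\nu^{-1}\|e''\|_\kappa,\qquad
\|u'\|_\kappa\le C\nu^{-1}\big(\ell^R\|e\|_*+\|e\|_*^2\big),
\]
where $q$ is a polynomial field of degree less than $R$. For small $\eta$, the perturbed orbits under consideration stay where the tables coincide with the germs, apart from the loaded shears.

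So $\hat f$ is the word of $\hat F$ with at most $P$ maps $\id+q+u'$ inserted. None of them falls inside a shear gate. Those which fall inside the doubling, or inside a gate $E=E_{iw}^{\pm1}$, are moved to the end of that gate by conjugation. Composing the maps which lie between consecutive gates, we obtain $\hat e$. Its main part is the sum of the transported fields $q$, and the rest is bounded by $C(\sum\|u'\|_\kappa+(\sum\|q\|_\kappa)^2)$. The main part is polynomial of degree less than $R$, except for the sums
\[
\sum_{n=0}^{N-1}(E^{1-n/N})_*\,q_n
\]
which come from $N$ consecutive blocks of type (iii). We show that such a sum is of the form \eqref{e.E}, up to a small term.

Let $L'$ be the length of these blocks, and split the sum into residue classes of $n$ modulo $\sqrt N/L'$. In each class the displacement of the block is an affine function of $s=1-n/N$, of size $O(N^{-1/4})$. The field $q_n$ is a $C^{4R}$ function of the displacement, because $e''$ is $C^{6R}$. By Taylor's formula, $q_n=\tilde q(s,\cdot)+O(N^{-R}\nu^{-1}\|e''\|_\kappa)$, where $\tilde q$ has degree at most $5R$ and coefficients $O(\nu^{-1}\|e''\|_\kappa)$. The values of $s$ in the class form a grid in $[0,1]$ with mesh $h\le N^{-1/2}$. For $\Psi(s)=(E^s)_*\tilde q(s,\cdot)$, the Euler--Maclaurin formula gives
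\[
h\sum_s\Psi(s)=\sum_{j<2R}c_jh^j\int_0^1\Psi^{(j)}(s)\,ds+O\big(h^{2R}\nu^{-1}\|e''\|_\kappa\big),
\]
with bounded coefficients $c_j$. The flow $E^s$ has a quadratic generator, so each derivative of $\Psi$ has the same form as $\Psi$, with the degree raised by at most one. Thus the integrals are of the form \eqref{e.E}.

Since $CP/\nu\le M$ for large $N$, we have obtained $\hat e=\hat e'+\hat e''$ with $\hat e'\in\cE$ and
\[
\|\hat e'\|_\kappa\le M\|e''\|_\kappa,\qquad\|\hat e''\|_\kappa\le MN^{-R}\|e\|_*+M^2\|e\|_*^2 .
\]
As $MN^{-R/2}\le N^{-R/3-1}$, this gives (1) for small $\eta$.

For (2), differentiate $j$ times the composition which defines $\hat e$. The derivative of the part preceding an error is at most $C\ell$, and that of the part following it is at most $C/\nu$. So the terms containing $D^je$ contribute at most $CP\nu^{-1}(C\ell)^j\|e\|_j\le\frac12\|e\|_j$, with $C$ independent of $j$. The other terms involve only lower derivatives of $e$ and the fields $t_{e'},s_{e'}$, and they vanish with these. Item (3) follows by changing one error at a time, each change having an effect of at most $C\eta'/\nu$ in the $C^1$ norm. Item (4) follows from \eqref{e.return} and the chain rule.
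\end{proof}

\section{Construction of the local model}\label{se.model}

In this section we prove Theorem~\ref{t.model}.

\subsection{Traps}
A trap applies $\psi^{-n}$ and then $\psi^n$, where $\psi$ has a source. Without noise nothing happens. With noise the orbit misses the way back, and is sent to a known place from which it starts again.

A \emph{brick} is the truncation, with any $\sigma$, of an overshear with compactly supported tables and $|a|<\beta$, or the inverse of such a truncation.

\begin{Lemma}\label{l.psi}
Given $\vartheta>0$, there are $\gamma>0$, cubes $\Omega_0\subset\Omega$, a compact set $W\subset\Omega$, a product of bricks $\psi$ and a product of volume preserving bricks $G$ such that:
\begin{enumerate}
\item $\psi^{-1}(\Omega_0)\subset\inter\Omega_0$, $\psi(\Omega)\subset\inter\Omega$, $\psi(W)\subset\inter W$ and $G(2W)\subset\inter\Omega_0$;
\item $J\psi>e^{-\vartheta\gamma}$ everywhere;
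\item every $z\in\Omega$ has $\psi(z)\in\inter W$ or $J\psi(z)>e^\gamma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Given a small $\varepsilon>0$, take a small $h>0$ and an odd function $v$ with compact support such that $v'=1$ on $[-h,h]$, $v'\ge-\varepsilon$, $v>0$ on $(0,1)$ and $v<0$ on $(1,2]$. Cut off the field $(v(z_1),\dots,v(z_d))$ outside $Q(3)$, so slowly that its divergence is at least $-(d+1)\varepsilon$. Let $\Omega_0=Q(h)$ and $\Omega=Q(2)$. Shears can move any finite set into $\inter\Omega_0$. Truncating them, we get $G$ and a union $W$ of small cubes centered at the points $(\pm1,\dots,\pm1)$, with $G(2W)\subset\inter\Omega_0$.

Let $\psi$ be the time $T$ map of the field. Once all the coordinates of a point of $\Omega$ have left $[-h,h]$, it enters $\inter W$ within a bounded time $T_0$. So if $\psi(z)\notin\inter W$, then $\log J\psi(z)\ge T-T_0-d\varepsilon T$. For small $\varepsilon$ and large $T$, the three properties hold with $\gamma=T/2$.

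These properties are $C^1$ open, so it remains to approximate $\psi$ by products of bricks. The identity component of the group of compactly supported $C^\infty$ diffeomorphisms of $\RR^d$ is simple \cite{Th74}. Thus $\psi$ is a product of conjugates $\varphi B_0^{\pm1}\varphi^{-1}$ of a fixed non-trivial brick $B_0$, where each $\varphi$ is the time one map of a time-dependent vector field. On a large cube, this field can be approximated by fields which are polynomial in space and piecewise constant in time. By Lemma~\ref{l.AL} and the Lie--Trotter formula, $\varphi$ is a $C^2$ limit of products of overshears with small $a$, near the support of $B_0$. On that set each factor can be replaced by a brick. The corresponding conjugates of $B_0^{\pm1}$ converge in the $C^1$ norm on all of $\RR^d$.
\end{proof}

Let $Q(\sigma/2)$ contain $\Omega$ and the supports of the bricks of $\psi$ and $G$, and of their tables. A \emph{trap of size $n$} is a cycle of $O(n)$ sites, equally spaced on the diagonal of $[1/2,3/4]^d$. Around each site we use coordinates rescaled by $c/n$, where $c$ is small and independent of $n$. The working slots of the successive sites carry, one brick per site, first $\psi^{-n}$, then $\psi^n$, then the identity at one special site, and finally $G$. The brakes take each site to the next one, as in Section~\ref{ss.programs}, with $\rho_j=8\sigma c/n$. At the special site they have $a=0$, so that the doubling takes effect there. All the tables are cut off at a small fraction of the spacing.

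In the rescaled coordinates, the return map on $Q(4\sigma)$ is $z\mapsto G(2z)$. The tables have $C^j$ norm $O(n^j)$, and their supports are disjoint from those of a program. There is a constant $C_\psi$ such that an error of size $e^{-C_\psi n}$ changes the rescaled positions and the logarithms of the Jacobians, during one cycle, by $o(1)$ as $n\to\infty$.

\subsection{The hierarchy}\label{ss.hierarchy}
We proceed in stages $r=2,3,\dots$ For each $r$ we choose, in this order and independently of $K$:
\begin{itemize}
\item the data of Lemma~\ref{l.psi}, with $\vartheta=1/(8d(r+3))$;
\item an integer $R\ge\max\{6(r+4),\,30d(r+3)C_\psi/\gamma\}$;
\item the blocks, and a program with $N$ large and increasing with $r$.
\end{itemize}
Stage $r$ governs the levels $k_{r-1}<k\le k_r$, where $k_1=-1$ and the $k_r$ are chosen below. We write $N_k,P_k,\Lambda_k$ for the data of the stage of level $k$.

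The machine $F_k$ consists of the program of its stage, loaded with $F_{k+1}$. If $k=k_r$, it also carries a trap of size $n=\lceil4d\gamma^{-1}k\log M\rceil$. For large $k_r$ we then have
\begin{equation}\label{e.n}
e^{\gamma n}\ge M^{4dk},\qquad e^{\vartheta\gamma n}\le N^{2k/3},\qquad N^{-Rk/6}\le e^{-C_\psi n}.
\end{equation}
Loading is linear in the tables, so the tables of $F_k$ are given by a series over the deeper levels.

The map of Theorem~\ref{t.model} will be $F_0$, rescaled so that $Q(4b)$ becomes $Q(1)$. We omit this rescaling. The perturbed map $f$ is then $F_0$ with the error $e^{(0)}=(\xi',0,\dots,0,\xi)$, which we decompose with $e'=0$. Starting from $g_0=f$, Proposition~\ref{p.contraction} gives maps
\[
g_{k+1}=\chi_k^{-1}\circ g_k^{P_k}\circ\chi_k,
\]
where $g_k$ is $F_k$ with an error $e^{(k)}$. At the first level of each stage we reset the decomposition to $e'=0$. We take $\kappa_0$ equal to the first value of $\kappa$, and $\eta_0$ small for the first stage. The integers $k_r\ge4(k_{r-1}+1)$ are chosen successively, each one large in terms of $K$, of the earlier choices and of the data of stage $r+1$. This ensures the following three facts.

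\smallskip
\emph{The errors remain small.} Within a stage, $\|e^{(k)}\|_*$ decreases by the factor $N^{-R/3}$ at each level. If the stage went on forever, the errors would tend to zero in every $C^j$ norm, uniformly over $K$, by item (2) of Proposition~\ref{p.contraction} and induction on $j$. So for large $k_r$ the error at level $k_r+1$ is as small as stage $r+1$ requires. Also $\|e^{(k_r)}\|_*\le N^{-Rk_r/6}$.

\smallskip
\emph{The machines are $C^\infty$.} By \eqref{e.load}, each level of stage $r$ divides the $C^r$ norm of deeper contributions by $N$. The tables belonging to level $k$ itself have $C^r$ norm $O(k^r)$, with a constant depending on its stage. So for large $k_r$ the total contribution of stage $r+1$ to $|F_k|_r$ is at most $2^{-r}$, for all $k\le k_r/2$ and whatever $k_{r+1}$ is. Hence the series converge in every $C^j$ norm. In stage $r$ we get $|F_k|_2\le C(r)$ for $k\le k_r/2$, and $|F_k|_2\le C(r)k_r^2$ for the other levels, with $C(r)$ independent of $K$. In particular (a) holds.

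\smallskip
\emph{The map $g_k$ is close to $F_k$.} Let $\Delta_0=Q(4b)$ and $\Delta_{k+1}=Q(\Lambda_k)$. The errors are as small as we wish throughout stage $r$, and exponentially small in $k_r$ for $k\ge k_r/2$. So, by item (4), the $C^1$ distance from $g_k$ to $F_k$ on $4\Delta_k$ remains as small as we wish after multiplication by any prescribed constant of the stage, and by any prescribed powers of $|F_k|_2$ and of the size of the trap of level $k$. We call such quantities \emph{negligible}.

\smallskip
Put $\Pi_k=P_0\cdots P_{k-1}$ and $\Xi_k=\chi_0\circ\dots\circ\chi_{k-1}$, so that $f^{\Pi_k}\circ\Xi_k=\Xi_k\circ g_k$. Since the errors are summably small, $J\Xi_k$ is within a factor $2$ of the product of the determinants of the frames.

For the $C^r$ statement we use the same data, with the given $r$, at all stages. Item (2) is then not needed, the series converge in $C^r$ by \eqref{e.load}, and only the bound on the $C^{\kappa_0}$ norms of $\xi$ and $\xi'$ is used. The rest of the proof is the same in both cases.

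\subsection{Volume estimates}
The \emph{program tower} at level $k$ is $\bigcup_{0\le j<P_k}g_k^j(\chi_k(\Delta_{k+1}))$. If there is a trap, its tower is formed in the same way from the rescaled cube $Q(\sigma)$ at its first site. In both cases the return map is close to the doubling on the boundary of the base, so the image of the base covers the base. As $g_k$ is injective, \emph{no orbit enters a tower from outside}. Let $P_k^*$ be the larger of $P_k$ and the period of the trap of level $k$, if any.

\begin{Lemma}\label{l.outside}
There is $c=c(d)>0$ such that, along any $t$ consecutive iterates of $g_k$ in $\Delta_k$ outside the towers, $\log J\ge ct/P_k^*-1$.
\end{Lemma}

\begin{proof}
In the working slots $|a|\le2\beta$, so by \eqref{e.jac} they contribute at least $-0.02$ to $\log JF_k$. Each brake contributes at least $-\log2$, and at least $0$ unless $a\ne0$ at its output.

Suppose that $a\ne0$ at the outputs of both the first and the second brake. Each of these outputs is within $2\rho_j$ of the base point of some move $j$, in all coordinates but two. The second brake changes only three coordinates, so the two moves are the same, by (S) and its obvious analogue for the sites of the trap. Since the two triples are disjoint, the output of the first brake is within $2\rho_j$ of the base point in every coordinate. Going back through the slots, the starting point is within $C_3\rho_j$ of the $j$th site, where $C_3$ does not depend on $C_2$ or $N$.

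Call an iterate \emph{close} if it starts within $C_3\rho_j$ of a site $j$ other than the special site of the trap, and \emph{far} otherwise. We have shown that a far iterate has
\[
\log J\ge d\log2-(d-1)\log2-0.03>0.6 .
\]
If $C_2$ is large, consecutive close iterates take place at consecutive sites. In a close iterate the brakes and the doubling together contribute at least $0$.

Consider a maximal run of close iterates at sites of the program. The contribution of the working slots differs from its value at the site by $o(1)$ as $N\to\infty$. By the definition of a loop, an incomplete block contributes at least $-1/8$, and the run contains at most two of these. A complete block begins with an idle move, which contributes at least $0$ and ends within $C\rho/C_2^2$ of the next site. For large $C_2$ the orbit then stays where the brakes have $a=-\log2$, until the end of the block. So the loops contribute $0$. The basic move contributes $\beta_0$ in case (ii), and $0$ in the other cases. In case (iii) this is because the support of $D_iBD_i^{-1}$ lies well inside the tower. All of this holds up to negligible terms. Thus the run loses at most $0.3$, and it gains more than $1$ for each complete cycle it contains.

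A run of close iterates at sites of the trap is shorter than the period of the trap. It avoids the supports of the bricks, which lie in the tower, so its loss is negligible. Since runs are separated by far iterates, the lemma follows.
\end{proof}

We can now prove (b). Here the constants depend only on $d$ and on the first stage. Say that $z\in\Delta_0$ has \emph{depth at least $k$} if $z\in f^j(\Xi_k(\Delta_k))$ for some $0\le j<\Pi_k$.

From any point of a program tower, the rest of the cycle has Jacobian at least $C^{-1}$. Indeed, it consists of an incomplete block and of part of the word of the next machine, and the powers $B^t$ with $|t|\le N$ have Jacobians bounded above and below. Completing the current cycle at each level, a point of depth at least $k$ reaches $\Xi_k(3\Delta_k)$ in at most $\Pi_k$ iterates, with Jacobian at least $C^{-k}$. By injectivity, these points have measure at most $\Pi_kC^km(\Xi_k(3\Delta_k))$, which tends to zero. Points of infinite depth never leave $\Delta_0$, and they form a set of measure zero.

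Let $z$ have depth exactly $k$. After the iterates just described, it follows an orbit of $g_k$ outside the program tower, say for $t_k$ steps, until it leaves $\Delta_k$. This orbit may begin in the tower of a trap. The rest of the first cycle is then $G\circ(2\psi^t)$ for some $0\le t\le n$, up to boundedly many bricks, or a final part of it. By Lemma~\ref{l.psi} and \eqref{e.n} its Jacobian is at least $N_k^{-k}$, and each further cycle of the trap has Jacobian at least $2^{d-1}$.

Next, for $i=k-1,\dots,0$, the point follows an orbit of $g_i$ which starts in $Q(1)$, stays outside the towers and leaves $\Delta_i$ after $t_i$ steps. For $i\ge1$ this orbit crosses the region between $Q(b)$ and the boundary of $\Delta_i$, where $g_i$ is close to the doubling. There it gains a factor $(\Lambda_{i-1}/C)^{0.9d}$, in addition to the estimate of Lemma~\ref{l.outside}.

Put $\cN=\prod_{i\le k-2}N_i$. Since the $k_r$ grow fast, we have $N_k^k\le\cN^2$ at the levels which carry a trap, and $\Pi_iP_i^*\le C\cN^5$ for all $i\le k$. Recall that $\Lambda_i=N_i^{1/5}$ and that the $N_i$ are large. If $\tau$ is the exit time from $\Delta_0$, we obtain
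\[
\log Jf^\tau(z)\ge\frac d8\log\cN+c\sum_{i=0}^k\frac{t_i}{P_i^*}-C,
\qquad
\tau\le C\cN^5\Big(1+\sum_{i=0}^k\frac{t_i}{P_i^*}\Big).
\]
Together they give $Jf^\tau(z)\ge\tau^{d/40}/C_0$. Finally, if some $t_i$ is infinite, then $Jf^t(z)\to\infty$ while the orbit stays in $\Delta_0$. Since $f$ is injective, Fatou's lemma shows that such points have measure zero. This proves (b).

\subsection{Estimates for random orbits}
It remains to prove (c). Let $k=k_r$, and take the noise level $\ep=M^{-2k}$, where $M$ belongs to stage $r$. The noise adds a constant to the last component of $e^{(0)}$, a new one at each iterate. By item (3) of Proposition~\ref{p.contraction}, applied $k$ times, each random iterate at level $k$ is $F_k$ with an error within $CM^{-k}$ of $e^{(k)}$ in the $C^1$ norm. This is exponentially small in the size $n$ of the trap. Hence, in the rescaled coordinates, every random copy of $\psi^{-1}$, of $\psi$ or of $z\mapsto G(2z)$ is $C^1$ close to the original one. For large $k_r$ these copies have properties (1) and (3) of Lemma~\ref{l.psi}.

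Let $Z$ be the image under $\Xi_k$ of the copy of $\Omega_0$ at the first site of the trap, and let $\tau$ be $\Pi_k$ times the period of the trap. The frames have determinant at least $N^{-r-d}/2$, so $m(Z)\ge M^{-dk}$.

A random orbit starting in $Z$ follows the cycle of the trap, and so it stays in $\Delta_0$ up to time $\tau$. After the $n$ copies of $\psi^{-1}$ it is still in $\Omega_0$. We call this moment the middle time. If the $n$ copies of $\psi$ take the orbit into $W$, then it is back in $Z$ at time $\tau$. Otherwise each of these copies has Jacobian larger than $e^\gamma$ along the orbit.

Fix the noise after the middle time. The random compositions are injective and $\Xi_k$ contracts volume. So the positions at the middle time which lead to a failure form a set of Lebesgue measure at most $Ce^{-\gamma n}$ in the original coordinates. Given all the other values of the noise, the value added at the middle time makes this position uniformly distributed in a cube of side $2\ep$. By \eqref{e.n}, the probability of failure is at most
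\[
C\ep^{-d}e^{-\gamma n}\le CM^{-2dk}=o(m(Z))\qquad\text{as }k=k_r\to\infty .
\]
This finishes the proof of Theorem~\ref{t.model}, and with it the proofs of Theorems~\ref{thA} and~\ref{thB}.

\section{Applications}\label{se.applications}

\subsection{Prevalence}
We prove Corollary~\ref{coC}. Let $\mathcal B$ be a Borel set containing the set in the statement, and let $\mathbb P$ be a Borel probability on $\Diff^\infty(\TT^d)$. Countably many left translates of $\cV$ cover the group, and $\mathbb P$ is inner regular. So there are a compact set $K\subset\cV$ containing the identity and a diffeomorphism $g$ with $\mathbb P(gK)>0$. The map $f_0$ constructed for $K$ has the form $2\Phi_0$, where $\Phi_0$ is a diffeomorphism. By Theorem~\ref{thA} we have $\Phi_0K\subset\mathcal B$. Hence $\mathbb P(g\Phi_0^{-1}\mathcal B)>0$, as required.

\subsection{Parametrized families}
Fix $s>0$. Let $K$ be the set of maps $\id+\xi$, where $\xi$ is real, $\ZZ^d$-periodic, holomorphic on $\{|\operatorname{Im}z|<s\}$ and bounded there by a small constant. By the Cauchy estimates and Montel's theorem, $K$ is a compact subset of $\cV$. We may also add to $K$ any compact smooth family of diffeomorphisms in $\cV$. Theorem~\ref{thA} then gives the following.

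\begin{Corollary}
For $d$ large and $s>0$ there is a $C^\infty$ local diffeomorphism $f_0$ of $\TT^d$ such that all the maps $f=(\id+\xi)\circ f_0$, with $\xi$ analytic and sufficiently small on the strip of width $s$, are non-uniformly expanding with the same summable bound on the tails. The density of $\mu_f$ depends continuously on $\xi$ in the $L^1$-norm, and none of these maps is stochastically stable.
\end{Corollary}

No exclusion of parameters in such a family can restore stochastic stability. The family also contains all the maps $f+t$ that the noise selects. Each of them, iterated alone, has nearly the same statistics as $f$, while their random compositions do not.

\end{document}
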